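\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BV}{\mathrm{BV}_c}
\newcommand{\Slo}{S^{\mathrm{lo}}}
\newcommand{\Shi}{S^{\mathrm{hi}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Tr}{Tr}
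\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title{Zeros of stationary Gaussian processes:\\ central moments under optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_R$ be the number of zeros in $[0,R]$ of a stationary centered Gaussian process whose correlation function satisfies $\kappa(0)=1=-\kappa''(0)$, and let $p\geq2$. We prove that $\E|N_R-\E N_R|^p=O(R^{p/2})$ if and only if $\E N_1^p<\infty$ and $\kappa+\kappa''\in L^2(\R)$. If $\kappa$ tends to $0$ at infinity, these two conditions already imply the Gaussian asymptotics of the $p$-th central moment. These asymptotics were obtained by Ancona and Letendre, and then by Gass, under assumptions on a number of derivatives proportional to $p$. Without any decay assumption, we show that all the finite $L^p$-norms of $N_R-\E N_R$ have the same explicit order of growth. The case $p=2$ is a conjecture of Assaf, Buckley and Feldheim. We also compute the cumulants under long-range dependence. Finally, we find the sharp smoothness threshold for the condition $\E N_1^p<\infty$, which is about $\sqrt{p/2}$ derivatives.
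\end{abstract}

\tableofcontents

\section{Introduction}

Consider the number $N_R$ of zeros of a stationary Gaussian process in $[0,R]$. Ancona and Letendre~\cite{AL} proved that its $p$-th central moment is asymptotically Gaussian if the process is $\cC^p$ and its correlation function is $o(|x|^{-4p})$, together with its first $p$ derivatives. Gass~\cite{Gass} replaced this decay with a square-integrability condition, for processes of class $\cC^{2p-1}$. Both proofs analyze the $p$-point function of the zeros near the diagonal, which is why they need many derivatives.

Two conditions are necessary for a central moment of even order $p$ to be of size $R^{p/2}$: this moment must be finite, and the variance must grow linearly. We show that they are sufficient. The proof does not use the $k$-point functions with $k\geq3$. It rests on an inequality that bounds the fluctuations of the zeros on a long interval by a square function of the local zero counts.

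\subsection{Zeros and their linear statistics}

Throughout, $f:\R\to\R$ is a stationary centered Gaussian process with continuous paths. Its correlation function is $\kappa(x)=\int e^{ix\xi}\dd\lambda(\xi)$, where $\lambda$ is the spectral measure. We assume that $f$ is \emph{normalized}, meaning that $\lambda(\R)=\int\xi^2\dd\lambda=1$, but not that its paths are $\cC^1$. We exclude the case $\kappa=\cos$, in which the zeros form a shifted lattice.

Let $\nu$ be the counting measure of $f^{-1}(0)$, let $N_R=\nu([0,R])$, and let $\nu_R$ be the counting measure of the zeros of $f(R\,\cdot)$. Then $\langle\nu_R,\phi\rangle=\langle\nu,\phi_R\rangle$, where $\phi_R=\phi(\cdot/R)$. The mean of $\nu$ is $\mathrm{d}x/\pi$, so the centered linear statistics and their moments are
\[
S(\phi)=\langle\nu,\phi\rangle-\frac1\pi\int_\R\phi ,
\qquad
m_p(\nu_R)(\phi_1,\dots,\phi_p)=\E\prod_{i=1}^pS\big((\phi_i)_R\big).
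\]
We write $\cB$ for the bounded Borel functions with compact support, and $\BV\subset\cB$ for those whose total variation $\TV(\phi)$ is finite. Our results involve the functions
\[
w=\kappa+\kappa''\qquad\text{and}\qquad V(R)=\int_{[0,R]^2}w(x-y)^2\dd x\dd y=\int_\R(R-|x|)_+\,w(x)^2\dd x .
\]

\begin{dfn}
Let $p\geq2$ be a real number. We say that $(M_p)$ holds if $\E N_1^p<\infty$. A family $(X_i)$ of random elements of a Hilbert space is \emph{$p$-uniformly integrable} if $(\|X_i\|^p)$ is uniformly integrable.
\end{dfn}

By stationarity, $(M_p)$ is unchanged if $[0,1]$ is replaced by any bounded interval of positive length.

\subsection{Moments asymptotics}

\begin{thm}[Central moments asymptotics]\label{thm main}
Let $p\geq2$ be a real number such that $(M_p)$ holds. Consider either of the following settings:
\begin{itemize}
\item[(a)] $\kappa,\kappa''\in L^2(\R)$, and the test-functions are the elements of $L^1(\R)\cap L^p(\R)$;
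\item[(b)] $w\in L^2(\R)$ and $\lambda(\{1\})=0$, and the test-functions are the elements of $\BV$.
\end{itemize}
Then $\Var(N_R)/R$ has a limit $\sigma^2\in(0,\infty)$. For any test-function $\phi$, the family $(R^{-1/2}S(\phi_R))_{R\geq1}$ is $p$-uniformly integrable and converges in distribution to $\mathcal N(0,\sigma^2\|\phi\|_{L^2}^2)$. In particular, if $p$ is an integer and $\phi_1,\dots,\phi_p$ are test-functions, then
\begin{equation}\label{eq wick}
m_p(\nu_R)(\phi_1,\dots,\phi_p)=\sum_{\mathcal I}\prod_{\{i,j\}\in\mathcal I}m_2(\nu_R)(\phi_i,\phi_j)+o(R^{p/2}),
\end{equation}
where $\mathcal I$ runs over the pairings of $\{1,\dots,p\}$ and $m_2(\nu_R)(\phi_i,\phi_j)=R\sigma^2\int\phi_i\phi_j+o(R)$.
\end{thm}

\begin{rem}
A $\cC^p$-process satisfies $(M_p)$, by Theorem~\ref{thm threshold} below. Hence case (a) contains the main theorem of~\cite{AL}, and the central moments asymptotics of~\cite{Gass} for a stationary process. Case (b) asks less of the process. When $w\in L^2$, the condition $\lambda(\{1\})=0$ is equivalent to $\kappa\to0$ at infinity. Case (b) allows the singularities $||\xi|-1|^{-\gamma}$, $\gamma<1$, of the spectral density that were considered in~\cite{ABF}. So $\kappa$ may decay like an arbitrarily small power of $|x|$.
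\end{rem}

\subsection{Arbitrary correlations}

The next theorem makes no assumption on $\kappa$ at infinity. The spectral measure may be singular, or have atoms.

\begin{thm}[Order of the central moments]\label{thm order}
Let $p\geq2$ be such that $(M_p)$ holds. There exists $C>0$ such that, for all $R\geq1$,
\[
\frac{V(R)}{2\pi^2}\leq\Var(N_R)\leq\Big(\E\Big|N_R-\frac R\pi\Big|^p\Big)^{2/p}\leq C\,V(R).
\]
Moreover, the family $\big(V(R)^{-1/2}(N_R-R/\pi)\big)_{R\geq1}$ is $p$-uniformly integrable.
\end{thm}

The lower bound is in~\cite{ABF}. For $p=2$, the upper bound is proved there under a mixing condition and is conjectured in general. Since $V(R)/R$ increases to $\|w\|_{L^2}^2$, we deduce that the two main hypotheses of Theorem~\ref{thm main}(b) cannot be weakened.

\begin{cor}[Necessary and sufficient condition]
For $p\geq2$, we have $\E|N_R-R/\pi|^p=O(R^{p/2})$ as $R\to\infty$ if and only if $(M_p)$ holds and $w\in L^2(\R)$.
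\end{cor}

Among the processes such that $\kappa\to0$, it remains to treat those for which $w\notin L^2$.

\begin{thm}[Long-range dependence]\label{thm long}
Assume that $(M_p)$ holds, that $\kappa\to0$ at infinity and that $w\notin L^2(\R)$. For every integer $n\in[2,p]$, the $n$-th cumulant of $N_R$ equals
\[
\frac{(-1)^n(n-1)!}{2\pi^n}\int_{[0,R]^n}w(x_1-x_2)w(x_2-x_3)\cdots w(x_n-x_1)\dd x+o\big(V(R)^{n/2}\big).
\]
\end{thm}

\subsection{Regularity threshold and invariance principle}

We now determine how much smoothness is needed for $(M_p)$. For $p\geq2$, let
\[
s_p=\max_{k\in\{2,3,\dots\}}\ \frac{2kp}{2p+k^2+k-2}.
\]

\begin{thm}[Regularity threshold]\label{thm threshold}
Let $p\geq2$.
\begin{enumerate}
\item If $\int|\xi|^{2s}\dd\lambda<\infty$ for some $s>s_p$, then $(M_p)$ holds.
\item If $1\leq s<s_p$, there exists a normalized process such that $\int|\xi|^{2s}\dd\lambda<\infty$, $\kappa$ has compact support, and $(M_p)$ fails.
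\end{enumerate}
\end{thm}

We have $1\leq s_p\leq\sqrt{p/2}$, and $s_p\sim\sqrt{p/2}$ as $p\to\infty$. For instance $s_3=6/5$, $s_4=4/3$ and $s_9=2$. We do not treat the critical case $s=s_p$. If $s$ is an integer, then $s>s_p$ means $p<2s^2+s-1$. Thus, if $\kappa,\kappa''\in L^2$, then~\eqref{eq wick} holds up to $p=8$ for a $\cC^2$-process and up to $p=19$ for a $\cC^3$-process. For these values of $p$, the theorem of~\cite{Gass} requires $\cC^{15}$ and $\cC^{37}$ respectively.

\begin{cor}[Invariance principle]\label{cor donsker}
Assume that $w\in L^2(\R)$, that $\lambda(\{1\})=0$ and that $(M_p)$ holds for some $p>2$. The last condition holds if $\int|\xi|^{2+\eps}\dd\lambda<\infty$ for some $\eps>0$. Then $t\mapsto(N_{Rt}-Rt/\pi)/(\sigma\sqrt R)$ converges in distribution to a standard Brownian motion in the Skorokhod space $D[0,1]$.
\end{cor}

\subsection{Sketch of proof}

We write $f$ as an independent sum of a sinusoid of frequency $1$, a small process, and a process $h$ whose spectrum is compact and avoids $\pm1$. Then we expand $S(\phi)$ in Wiener chaoses with respect to $h$ alone.

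The components of degree $0$ and $1$ are controlled by hypercontractivity. This reduces the problem to a second moment, for which Rice's formula gives a second derivative plus a non-negative multiple of a square.

The sum of the other components has an $L^p$-norm comparable to that of its second-order Riesz transform, by Meyer's inequalities. This transform is a sum of contributions of short intervals. They are almost orthogonal \emph{for each realization} of the process, because $h$ is band-limited. We do not estimate these singular contributions directly. We apply Meyer's inequalities again, in the opposite direction and with values in a Hilbert space, which turns them back into local zero counts. The exponent $p$ is never increased, and this is why $(M_p)$ is enough.

\subsection{Related works}

The Central Limit Theorem for $N_R$ when $\kappa,\kappa''\in L^2$ goes back to Cuzick~\cite{Cuz76} and Slud~\cite{Slud91}. Slud~\cite{Slud94} also proved a non-central limit theorem for some regularly varying correlations.

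The higher central moments were computed in~\cite{AL}. The best previous result known to us is due to Gass~\cite{Gass}. It requires a $\cC^{2p-1}$-process such that the derivatives of $\kappa$ up to order $4p-2$ have a locally uniform majorant in $L^2$. It was extended to Gaussian fields in~\cite{AGLS}. Building on this, Gass and Peccati~\cite{GP} proved an invariance principle in any dimension, under assumptions on at least seven derivatives. The papers~\cite{Gass,AGLS} also treat non-stationary families, and they show that the cumulants are $O(R)$ under stronger decay. We do not address these two questions.

The role of $w$ in the growth of the variance was identified by Assaf, Buckley and Feldheim~\cite{ABF}. They proved the case $p=2$ of Theorem~\ref{thm order} when $\limsup_{x\to\infty}(|\kappa'|+\max(|\kappa|,|\kappa''|))<1$, and the case $n=2$ of Theorem~\ref{thm long}. Their key observation is that, in each chaos, the covariance is divisible by $w^2$ up to a second derivative. Lemma~\ref{lem two point} is a closed form of that observation.

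Meyer's inequalities were used by Nourdin and Nualart~\cite{NN} to bound moments in the Breuer--Major theorem, for functions that are $p$-integrable with respect to the Gaussian measure. The Kac--Rice integrand $\delta_0(f)|f'|$ is not a function, and the return to local counts in Section~\ref{subsec high} is what overcomes this. The Ornstein--Uhlenbeck smoothing of zero counts is also used in~\cite{HSW}, to obtain a rate of normal approximation for trigonometric polynomials.

Condition $(M_2)$ was characterized by Geman~\cite{Gem}. Armentano et al.~\cite{AADLM} proved $(M_p)$ for $\cC^k$-processes when $p\leq k(k+1)/2-2$, refining an argument of Nualart and Wschebor~\cite{NW} based on Rolle's theorem. Section~\ref{sec threshold} uses that argument, together with divided differences as in~\cite{AL}. Other criteria for $(M_p)$ are due to Cuzick~\cite{Cuz75}, Miroshin~\cite{Mir} and Malevich~\cite{Mal79,Mal84}. We have not compared them in detail with Theorem~\ref{thm threshold}, which may partly overlap with them. Theorems~\ref{thm main}, \ref{thm order} and~\ref{thm long} do not depend on Theorem~\ref{thm threshold}.

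\subsection{Organization of the paper}

Section~\ref{sec framework} collects known tools. Section~\ref{sec smooth} computes the variance of smoothed linear statistics, and Section~\ref{sec key} contains the two main estimates. We deduce Theorem~\ref{thm order} in Section~\ref{subsec order}, Theorem~\ref{thm main} and Corollary~\ref{cor donsker} in Section~\ref{sec main}, and Theorem~\ref{thm long} in Section~\ref{sec long}. The two parts of Theorem~\ref{thm threshold} are proved in Section~\ref{sec threshold} and Appendix~\ref{sec examples}.

\section{Framework}\label{sec framework}

We write $\|X\|_p=(\E\|X\|^p)^{1/p}$ for random variables. Constants $C,c>0$ may change from line to line. They may depend on $f$, $p$ and the auxiliary choices made along the way, but never on $R$ or $L$.

\subsection{Rice formula and chaotic expansion}

The following facts are classical, see~\cite[Chapters 9 and 10]{CL}. The paths of $f$ are locally absolutely continuous, and their derivative is a version of the mean-square derivative $f'$. The mean of $\nu$ is $\mathrm{d}x/\pi$. Almost surely, $f$ changes sign at each of its zeros.

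Under $(M_2)$, there are polynomials $\Pi_n$ in two variables such that the projection of $\langle\nu,\phi\rangle$ onto the Wiener chaoses of order at most $n$ is
\begin{equation}\label{eq chaos}
\int_\R\phi(x)\,\Pi_n(f(x),f'(x))\dd x,\qquad\text{with}\quad \Pi_2(a,b)=\frac1\pi+\frac{b^2-a^2}{2\pi}.
\end{equation}
For indicators of intervals, this is~\cite[Proposition 1]{KL}, see also~\cite{Slud91,ABF}. It extends to $\phi\in\cB$ by the monotone class theorem. In particular, the second chaotic component of $N_R$ is $X_R=\frac1{2\pi}\int_0^R(f'^2-f^2)$. Wick's formula and the identity $\kappa''^2-2\kappa'^2+\kappa^2=w^2-(\kappa^2)''$ give
\begin{equation}\label{eq lower}
\Var(N_R)\geq\Var(X_R)=\frac{V(R)+2-2\kappa(R)^2}{2\pi^2}.
\end{equation}

\subsection{Gaussian analysis}

Let $W$ be an isonormal process over a separable Hilbert space $H$. Let $J_n$ be the projection onto its $n$-th chaos and let $D$ be the Malliavin derivative. We use three known results.

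\begin{itemize}
\item[(G1)] The operator $P_\tau=\sum\tau^nJ_n$, $0<\tau<1$, is given by Mehler's formula: replace $W$ by $\tau W+\sqrt{1-\tau^2}\,\widetilde W$ and average over the independent copy $\widetilde W$. If $q>2$ and $\tau=(q-1)^{-1/2}$, then $\|P_\tau F\|_q\leq\|F\|_2$. Each $J_n$ is bounded on $L^q$. See~\cite[Section 1.4]{Nua}.

\item[(G2)] Let $\cR=\sum_{n\geq2}(n(n-1))^{-1/2}D^2J_n$. Then $\cR^*\cR=\Id-J_0-J_1$. For $1<q<\infty$ and any separable Hilbert space $K$, the operator $\cR$ is bounded from $L^q(K)$ to $L^q(K\otimes H^{\otimes2})$, and $\cR^*$ is bounded in the opposite direction.

\item[(G3)] Let $F_R$ be centered variables with chaotic kernels $(f_{n,R})_{n\geq1}$. Assume that $\Var(J_nF_R)\to\sigma_n^2$ for each $n$, that $\sum_n\sup_R\Var(J_nF_R)<\infty$, and that the contractions $f_{n,R}\otimes_lf_{n,R}$ tend to $0$ for $1\leq l<n$. Then $F_R\to\mathcal N(0,\sum\sigma_n^2)$ in distribution. See~\cite[Theorem 6.3.1]{NP}.
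\end{itemize}

For $K=\R$, the boundedness of $\cR$ follows from Meyer's inequality $\|D^2F\|_q\leq C\|\sum nJ_nF\|_q$ and the multiplier theorem applied to $(1-1/n)^{-1/2}$, see~\cite[Theorems 1.5.1 and 1.4.2]{Nua}. The $K$-valued case follows by Gaussian randomization, and the claim on $\cR^*$ by duality. By Fubini's theorem, (G1) may be used conditionally on variables independent of $W$, and the $L^q$-bounds on $J_n$, $\cR$ and $\cR^*$ persist in the presence of such variables.

\subsection{Two elementary lemmas}

\begin{lem}[Uniform integrability]\label{lem UI}
The $p$-uniform integrability of a family is preserved by sums, by pointwise domination of the norms, by $L^p$-limits that are uniform over the family, and by linear operators that are bounded on both $L^p$ and $L^{p+1}$.
\end{lem}

\begin{proof}
The case of domination is clear. By truncation, $(X_i)$ is $p$-uniformly integrable if and only if, for each $\eps>0$, we can write $X_i=X_i'+X_i''$ with $\sup\|X_i'\|_{p+1}<\infty$ and $\sup\|X_i''\|_p\leq\eps$. The other cases follow.
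\end{proof}

\begin{lem}\label{lem V}
For $L\geq1$ we have $V(L)/L\geq V(1)>0$. For any Schwartz function $k$, there exists $C$ such that $\int(L-|x|)_+(w*k)(x)^2\dd x\leq CV(L)$ for all $L\geq1$.
\end{lem}

\begin{proof}
The function $V(L)/L$ is non-decreasing. If $V(1)=0$, then $\kappa=\cos$ near $0$. This gives $\int\xi^4\dd\lambda=1$, hence $\int(1-\xi^2)^2\dd\lambda=0$ and $\kappa=\cos$, which is excluded.

Translating $(L-|x|)_+$ by $t$ changes it by at most $2L|t|$ in $L^1$. By the Cauchy--Schwarz inequality, the integral in the statement is therefore at most
\[
\|k\|_{L^1}\int|k(t)|\big(V(L)+2L|t|\,\|w\|_\infty^2\big)\dd t\leq CV(L).\qedhere
\]
\end{proof}

\section{Kac--Rice formulas for smoothed linear statistics}\label{sec smooth}

We describe the conditional expectations of $S(\phi)$ and compute their variance. In Sections~\ref{sec smooth} to~\ref{sec long}, a \emph{process} is a stationary centered Gaussian process $v$ with a finite second spectral moment, not necessarily normalized. We denote by $\kappa_v$ its covariance function and by $\Sigma_v=\diag(\kappa_v(0),-\kappa_v''(0))$ the variance matrix of $(v(0),v'(0))$.

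\subsection{Conditional expectations}

Let $\gamma_t$ be the density of $\mathcal N(0,t)$. For $\Sigma=\diag(t_0,t_1)>0$, $\phi\in\cB$ and a locally absolutely continuous function $v$, set
\[
\Phi_\Sigma(a,b)=\gamma_{t_0}(a)\int_\R|b+z|\gamma_{t_1}(z)\dd z,\qquad
U_\Sigma(v,\phi)=\int_\R\phi(x)\Big(\Phi_\Sigma(v(x),v'(x))-\frac1\pi\Big)\dd x .
\]
If $v$ is deterministic, $y$ is a process and $c>0$, then the convolution and scaling rules for Gaussian densities give
\begin{equation}\label{eq semigroup}
\E\,U_\Sigma(v+y,\phi)=U_{\Sigma+\Sigma_y}(v,\phi),\qquad U_{c\Sigma}(\sqrt c\,v,\phi)=U_\Sigma(v,\phi).
\end{equation}
Note that the first identity involves $y$ only through $\Sigma_y$. If $v$ is a process with $\Sigma_v<\Id$, we abbreviate $U(v,\phi)=U_{\Id-\Sigma_v}(v,\phi)$. This is a centered random variable.

\begin{lem}\label{lem conditional}
If $f$ is the sum of two independent processes $v$ and $y$ with $\Sigma_y>0$, then $\E[S(\phi)\mid v]=U(v,\phi)$ for all $\phi\in\cB$.
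\end{lem}

\begin{proof}
Let $K_\eps(\phi)=\int\phi\,\gamma_\eps(f)|f'|$. For a bounded interval $I$, the area formula gives $K_\eps(\mathbf 1_I)=\int\gamma_\eps(u)\,\#\{x\in I:f(x)=u\}\dd u$. Since the zeros are sign changes, $\liminf_{\eps\to0}K_\eps(\mathbf 1_I)\geq\nu(I)$ almost surely. Since also $\E K_\eps(\mathbf 1_I)\leq\E\nu(I)$, we get $K_\eps(\mathbf 1_I)\to\nu(I)$ in $L^1$. By density and the bound $\E|K_\eps(\phi)|\leq\|\phi\|_{L^1}$, we have $K_\eps(\phi)\to\langle\nu,\phi\rangle$ in $L^1$. Finally, $\E[K_\eps(\phi)\mid v]=\int\phi\,\Phi_{\Sigma_y+\diag(\eps,0)}(v,v')$, and we let $\eps\to0$.
\end{proof}

Under $(M_2)$, Lemma~\ref{lem conditional} and Mehler's formula for $f$ give $U(\sqrt\rho f,\phi)=P_{\sqrt\rho}S(\phi)$ for $0<\rho<1$. Hence
\begin{equation}\label{eq sup}
\E S(\phi)^2=\sup_{0<\rho<1}\E\,U(\sqrt\rho f,\phi)^2 .
\end{equation}

\subsection{The two-point function}

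\begin{lem}\label{lem two point}
There is a continuous positive function $\Gamma$ on an open subset of $\R^3$, with $\Gamma(0)=1/2$, that has the following property. Let $v$ be a process with $\Sigma_v\leq\rho\Id$ for some $\rho<1$. Let $r=\kappa_v$ and $\theta=\arcsin r$. Then $Q_r=\Gamma(r,r',r'')(r+r'')^2$ is well-defined,
\begin{equation}\label{eq Q}
0\leq Q_r\leq(1-\rho^2)^{-3/2}(r+r'')^2,
\end{equation}
and for all $\phi\in\cB$,
\begin{equation}\label{eq two point}
\E\,U(v,\phi)^2=\frac1{\pi^2}\iint\phi(x)\phi(y)\Big(Q_r-\frac12(\theta^2)''\Big)(x-y)\dd x\dd y .
\end{equation}
\end{lem}

\begin{proof}
Fix $x$ and evaluate $r,r',r''$ at $x$. Add independent $\mathcal N(0,\Id-\Sigma_v)$ vectors to $(v(0),v'(0))$ and $(v(x),v'(x))$. This gives two standard Gaussian vectors $(A_0,B_0)$ and $(A_1,B_1)$, whose joint variance matrix is at least $(1-\rho)\Id$. The quantity
\[
\mathcal K(x)=\E\big[\Phi_{\Id-\Sigma_v}(v(0),v'(0))\,\Phi_{\Id-\Sigma_v}(v(x),v'(x))\big]
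\]
is the density of $(A_0,A_1)$ at $0$ multiplied by $\E[\,|B_0B_1|\mid A_0=A_1=0]$. Set
\[
\Delta=1-r^2-r'^2,\qquad a=\frac{rr'^2+(1-r^2)r''}{\Delta},\qquad \Xi(t)=\sqrt{1-t^2}+t\arcsin t .
\]
Given $A_0=A_1=0$, the variables $B_0$ and $B_1$ have variance $\Delta/(1-r^2)\leq1$ and correlation $-a$. As in Rice's classical computation (see~\cite[Appendix B]{AL}), this yields
\[
\pi^2\mathcal K=\Delta\,(1-r^2)^{-3/2}\,\Xi(a).
\]
The conditional variance matrix is at least $(1-\rho)\Id$, so $|a|\leq\rho$. Applying the Cauchy--Schwarz inequality to $r^2+r'^2=\E[v(x)(rv(0)-r'v'(0))]$, we get $r^2+r'^2\leq\rho^2$.

We have $a+r=(1-r^2)(r+r'')/\Delta$ and $\Xi'=\arcsin$. Taylor's formula at the point $-r$ reads
\[
\Xi(a)=\sqrt{1-r^2}-a\theta+(a+r)^2\int_0^1\frac{(1-t)\dd t}{\sqrt{1-(ta-(1-t)r)^2}} .
\]
Moreover, $\Delta/(1-r^2)=1-\theta'^2$ and $a\Delta(1-r^2)^{-3/2}=\theta''$. Therefore $\pi^2\mathcal K-1=Q_r-\theta'^2-\theta\theta''$, where
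\[
\Gamma(r,r',r'')=\frac{\sqrt{1-r^2}}{\Delta}\int_0^1\frac{(1-t)\dd t}{\sqrt{1-(ta-(1-t)r)^2}}
\]
is defined on $\{\Delta>0,\ |a|<1\}$. This proves~\eqref{eq two point}. The bounds $\Delta\geq1-\rho^2$ and $|a|,|r|\leq\rho$ give~\eqref{eq Q}.
\end{proof}

We record two consequences. If $\phi\in\BV$, two integrations by parts turn the term containing $\theta$ into $\frac1{2\pi^2}\iint\theta(x-y)^2\dd\phi(x)\dd\phi(y)$. Hence, uniformly in $\rho$,
\begin{equation}\label{eq BV}
\Big|\E\,U(v,\phi)^2-\frac1{\pi^2}\iint\phi(x)\phi(y)Q_r(x-y)\dd x\dd y\Big|\leq\frac{\TV(\phi)^2}{8}.
\end{equation}
If $r,r''\in L^2$, then $r'\in L^2$. The kernel in~\eqref{eq two point} is $O(r^2+r'^2+r''^2)$, so it is integrable, and for all $\phi\in\cB$,
\begin{equation}\label{eq L2}
\E\,U(v,\phi)^2\leq C_v\|\phi\|_{L^2}^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm order}: order of the central moments}\label{sec key}

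In this section we assume $(M_p)$ and set $q=p+1$. We split $S(\phi)$ into two parts in Section~\ref{subsec split}, and estimate them in Sections~\ref{subsec low} and~\ref{subsec high}.

\subsection{Splitting the process}\label{subsec split}

Let $\alpha=\lambda(\{-1,1\})<1$ and $\beta=(1-\alpha)/2$. Let $\chi:\R\to[0,1]$ be smooth and even, with compact support in $\R\setminus\{\pm1\}$. We can realize $f$ as an independent sum
\[
f=\sqrt\alpha\,\zeta+g+h .
\]
Here $\zeta=Z_1\cos+Z_2\sin$ with $Z$ standard Gaussian in $\R^2$. The processes $g$ and $h$ have spectral measures $(1-\chi)\mathbf 1_{\{|\xi|\neq1\}}\lambda$ and $\chi\lambda$. As $\chi$ increases to $\mathbf 1_{\{|\xi|\neq1\}}$, we have $\Sigma_g\to0$. So we can fix $\chi$ and $\tau\in(0,1)$ such that the process $y=g+\tau h$ satisfies
\begin{equation}\label{eq small}
(q-1)\Sigma_y\leq\tfrac\beta2\Id .
\end{equation}
Then $\Sigma_h=2\beta\Id-\Sigma_g$ is invertible. The function $w$ is the Fourier transform of $(1-\xi^2)\lambda$, and $\chi/(1-\xi^2)$ is smooth with compact support. Hence there are Schwartz functions $k_0$ and $k_1$ such that
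\begin{equation}\label{eq conv}
\kappa_h=\kappa*k_0=w*k_1,\qquad \kappa_y+\kappa_y''=w-(1-\tau^2)\,w*k_0 .
\end{equation}

Write $h(x)=W(u_x)$, where $W$ is an isonormal process over $H$ independent of $(\zeta,g)$, and $x\mapsto u_x\in H$ is smooth. In this section, $J_n$, $P_\tau$ and $\cR$ act on $W$ only, with $(\zeta,g)$ frozen. We set
\[
\Slo(\phi)=(J_0+J_1)S(\phi),\qquad \Shi(\phi)=S(\phi)-\Slo(\phi)=\cR^*\cR\langle\nu,\phi\rangle .
\]

\subsection{Components of low degree}\label{subsec low}

\begin{prop}\label{prop low}
If $\phi\in\BV$ is supported in an interval of length $L\geq1$, then
\[
\|\Slo(\phi)\|_q\leq C\big(\TV(\phi)+\|\phi\|_\infty V(L)^{1/2}\big).
\]
If $\kappa,\kappa''\in L^2$, then $\|\Slo(\phi)\|_q\leq C\|\phi\|_{L^2}$ for all $\phi\in\cB$. The constants do not depend on $\phi$.
\end{prop}

\begin{proof}
We omit $\phi$ from the notation. Consider the matrices
\[
\Sigma_0=2\beta\Id-\Sigma_y,\qquad\Sigma_1=2\beta\Id-(q-1)\Sigma_y,\qquad\Sigma_2=\Sigma_1-\beta\Id,
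\]
which are positive by~\eqref{eq small}. We have $\Slo=(J_0+\tau^{-1}J_1)P_\tau S$. By Mehler's formula and Lemma~\ref{lem conditional}, $P_\tau S=U_{\Sigma_0}(\sqrt\alpha\,\zeta+y)$. So it is enough to bound this last variable in $L^q$.

For $z\in\R^2$, let $\zeta_z=z_1\cos+z_2\sin$. Let $\bar y=\sqrt{q-1}\,y$. By~\eqref{eq semigroup}, the Mehler operator of the process $y$ with parameter $(q-1)^{-1/2}$ maps $U_{\Sigma_1}(\zeta_z+\bar y)$ to $U_{\Sigma_0}(\zeta_z+y)$. Hence, by (G1),
\begin{equation}\label{eq nelson}
\|U_{\Sigma_0}(\zeta_z+y)\|_q\leq\|U_{\Sigma_1}(\zeta_z+\bar y)\|_2 .
\end{equation}
If $\kappa,\kappa''\in L^2$, then $\alpha=0$ and $\Sigma_1=\Id-\Sigma_{\bar y}$. Moreover, $\kappa_y=\kappa-(1-\tau^2)\kappa*k_0$ and $\kappa_y''$ are in $L^2$. The second claim follows from~\eqref{eq nelson} with $z=0$ and from~\eqref{eq L2}.

In general, \eqref{eq semigroup} shows that $U_{\Sigma_1}(\zeta_z+\bar y)$ is the average of $U_{\Sigma_2}(\zeta_{z'}+\bar y)$ over $z'\sim\mathcal N(z,\beta\Id)$. We have $|z'|^2/(q+\beta)\leq|z'-z|^2/\beta+|z|^2/q$. So the density of $\mathcal N(z,\beta\Id)$ is at most $Ce^{|z|^2/(2q)}$ times that of $\mathcal N(0,(q+\beta)\Id)$. By Jensen's inequality and the scaling rule in~\eqref{eq semigroup},
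\[
\|U_{\Sigma_1}(\zeta_z+\bar y)\|_2^2\leq Ce^{|z|^2/(2q)}\,\big\|U_{\Sigma_2}(\sqrt{q+\beta}\,\zeta+\bar y)\big\|_2^2=Ce^{|z|^2/(2q)}\,\|U(v)\|_2^2,
\]
where $v=(q+2\beta)^{-1/2}(\sqrt{q+\beta}\,\zeta+\bar y)$. Indeed, $\Id-\Sigma_v=\Sigma_2/(q+2\beta)>0$. We insert this bound in~\eqref{eq nelson}, take the $q$-th power, and average over $z=\sqrt\alpha Z$. Since $\E e^{\alpha|Z|^2/4}<\infty$, we obtain $\|P_\tau S\|_q\leq C\|U(v)\|_2$.

The sinusoid does not contribute to $\kappa_v+\kappa_v''$, which is therefore a constant multiple of $\kappa_y+\kappa_y''$. By~\eqref{eq BV} and~\eqref{eq Q},
\[
\|U(v)\|_2^2\leq\TV(\phi)^2+C\|\phi\|_\infty^2\int(L-|x|)_+(\kappa_y+\kappa_y'')^2\dd x .
\]
We conclude by~\eqref{eq conv} and Lemma~\ref{lem V}.
\end{proof}

\subsection{Components of high degree}\label{subsec high}

Let $E_x\subset H$ be the span of $u_x$ and $u_x'$. The matrix $(\langle u_x^{(a)},u_0^{(b)}\rangle)_{a,b\in\{0,1\}}$ is smooth in $x$ and equals $\Sigma_h$ at $x=0$. Fix $\delta\in(0,1]$ such that it is invertible for all $x\in[0,\delta]$. For $j\in\Z$ and $t\in[0,\delta]$, set
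\[
I_{j,t}=[j\delta+t,(j+1)\delta),\qquad I_j=I_{j,0}.
\]
Let $\mu$ be the sum of the Lebesgue measure on $[0,\delta]$ and the Dirac mass at $0$. The following lemma is deterministic.

\begin{lem}[Almost orthogonality]\label{lem ortho}
Let $m:\R\to H\otimes H$ be integrable and supported in an interval of length $L\geq1$. Assume that $m(x)\in E_x\otimes E_x$ for almost every $x$. Then, with $C$ independent of $m$,
\[
\Big\|\int_\R m\Big\|^2\leq C\,\frac{V(L)}L\sum_{j\in\Z}M_j^2,\qquad\text{where}\quad M_j^2=\int\Big\|\int_{I_{j,t}}m\Big\|^2\dd\mu(t).
\]
\end{lem}

\begin{proof}
For $x\in I_j$, let $(v_j^0(x),v_j^1(x))$ be the basis of $E_x$ such that $\langle v_j^a(x),u_{j\delta}^{(b)}\rangle=\mathbf 1_{\{a=b\}}$. By stationarity and the choice of $\delta$, these vectors and their first derivatives are linear combinations of $u_x,u_x',u_x''$, with coefficients bounded uniformly in $j$ and $x$. Set $\Psi_j^{ab}=v_j^a\otimes v_j^b$ and $e_j^{ab}=u_{j\delta}^{(a)}\otimes u_{j\delta}^{(b)}$. On $I_j$ we have $m(x)=\sum_{a,b}\langle m(x),e_j^{ab}\rangle\Psi_j^{ab}(x)$. An integration by parts gives
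\[
\int_{I_j}m=\sum_{a,b}\bigg(\Big\langle\int_{I_j}m,e_j^{ab}\Big\rangle\Psi_j^{ab}(j\delta)+\int_0^\delta\Big\langle\int_{I_{j,t}}m,e_j^{ab}\Big\rangle(\Psi_j^{ab})'(j\delta+t)\dd t\bigg).
\]
Since $|\langle u_x^{(a)},u_{x'}^{(b)}\rangle|=|\kappa_h^{(a+b)}(x-x')|$, it follows that
\[
\Big|\Big\langle\int_{I_i}m,\int_{I_j}m\Big\rangle\Big|\leq C\,c_{i-j}M_iM_j,\qquad\text{where}\quad c_j=\max_{0\leq n\leq4}\ \sup_{|x-j\delta|\leq\delta}\kappa_h^{(n)}(x)^2 .
\]
Only pairs with $|i-j|\delta\leq L+\delta$ contribute. As $2M_iM_j\leq M_i^2+M_j^2$, it remains to prove that the sum of the $c_j$ over $|j|\delta\leq L+\delta$ is at most $CV(L)/L$.

The spectrum of $h$ is compact, so each $\kappa_h^{(n)}$ is the convolution of $\kappa_h$ with a Schwartz function. By the Cauchy--Schwarz inequality, $c_j\leq C\int\kappa_h(x)^2(1+|x-j\delta|)^{-3}\dd x$. Hence
\[
\sum_{|j|\delta\leq L+\delta}c_j\leq C\int\frac{\kappa_h(x)^2\dd x}{(1+(|x|-L)_+)^2}\leq C\Big(1+\int_{-L}^L\kappa_h^2\Big).
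\]
Both $\kappa_h^2$ and $(L-|x|)_+$ are positive definite, so $\int(L-|x-b|)_+\kappa_h(x)^2\dd x$ is largest at $b=0$. The three translates with $b\in\{-L,0,L\}$ add up to $L$ on $[-L,L]$. By~\eqref{eq conv} and Lemma~\ref{lem V},
\[
\int_{-L}^L\kappa_h^2\leq\frac3L\int(L-|x|)_+(w*k_1)(x)^2\dd x\leq C\,\frac{V(L)}L .
\]
Since $V(L)/L\geq V(1)>0$, this concludes the proof.
\end{proof}

We define the square function
\[
G(\phi)=\Big(\sum_{j\in\Z}\langle\nu,|\phi|\mathbf 1_{I_j}\rangle^2\Big)^{1/2}.
\]

\begin{prop}[Square function estimate]\label{prop high}
Let $\phi\in\cB$ be supported in an interval of length $L\geq1$. Then, with $C$ independent of $\phi$,
\[
\|\Shi(\phi)\|_p\leq C\,(V(L)/L)^{1/2}\,\|G(\phi)\|_p .
\]
Moreover, the family $\big(V(LR)^{-1/2}\Shi(\phi_R)\big)_{R\geq1}$ is $p$-uniformly integrable.
\end{prop}

\begin{proof}
Let $Y(\phi)$ be the random element $(j,t)\mapsto\langle\nu,\phi\mathbf 1_{I_{j,t}}\rangle$ of $K=\ell^2(\Z)\otimes L^2(\mu)$. We have $\|Y(\phi)\|_K^2\leq2G(\phi)^2$. We claim that, almost surely,
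\begin{equation}\label{eq pointwise}
\|\cR\langle\nu,\phi\rangle\|_{H^{\otimes2}}^2\leq C\,\frac{V(L)}L\,\|\cR Y(\phi)\|_{K\otimes H^{\otimes2}}^2 .
\end{equation}

First replace $\nu$ on both sides by the signed measure $\Pi_n(f(x),f'(x))\dd x$ of~\eqref{eq chaos}. With $(\zeta,g)$ frozen, $\Pi_n(f(x),f'(x))$ is a polynomial in $W(u_x)$ and $W(u_x')$, and so are its chaotic components. Therefore
\[
m(x)=\phi(x)\,\cR\big[\Pi_n(f(x),f'(x))\big]\in E_x\otimes E_x .
\]
The coordinates of $m(x)$ on the $u_x^{(a)}\otimes u_x^{(b)}$ are $\phi(x)$ times fixed polynomials in $(f,f',h,h')(x)$, so $m$ is almost surely integrable. As $\cR$ commutes with integration in $x$, the inequality~\eqref{eq pointwise} for this measure is exactly Lemma~\ref{lem ortho}. Its constant does not depend on $n$.

By~\eqref{eq chaos}, these approximations are the projections of $\langle\nu,\phi\rangle\in L^2$ and $Y(\phi)\in L^2(K)$ onto the chaoses of $f$ of order at most $n$. They converge in $L^2$ as $n\to\infty$, and $\cR$ is bounded on $L^2$. This proves~\eqref{eq pointwise}.

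Using (G2) twice, we now get the first claim:
\[
\|\Shi(\phi)\|_p\leq C\|\cR\langle\nu,\phi\rangle\|_p\leq C\Big(\frac{V(L)}L\Big)^{1/2}\|\cR Y(\phi)\|_p\leq C\Big(\frac{V(L)}L\Big)^{1/2}\|G(\phi)\|_p .
\]

The support of $\phi_R$ meets $O(R)$ intervals $I_j$. Truncate each $\nu(I_j)$ at height $A$ and apply Minkowski's inequality in $L^{p/2}$. This shows that $R^{-1/2}G(\phi_R)$ is at most $C_\phi A$ plus a variable whose $L^p$-norm is at most $C_\phi\|\nu(I_0)\mathbf 1_{\{\nu(I_0)>A\}}\|_p$. By $(M_p)$, the family $R^{-1/2}G(\phi_R)$ is thus $p$-uniformly integrable. By Lemma~\ref{lem UI}, (G2) and~\eqref{eq pointwise}, the same holds successively for
\[
R^{-1/2}Y(\phi_R),\qquad R^{-1/2}\cR Y(\phi_R),\qquad V(LR)^{-1/2}\cR\langle\nu,\phi_R\rangle,\qquad V(LR)^{-1/2}\Shi(\phi_R).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}\label{subsec order}

\begin{proof}[Proof of Theorem~\ref{thm order}]
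Let $\phi\in\BV$ be supported in an interval of length $L\geq1$. We have $\TV(\phi_R)=\TV(\phi)$. By Proposition~\ref{prop low}, $V(LR)^{-1/2}\Slo(\phi_R)$ is bounded in $L^{p+1}$ for $R\geq1$. Together with Proposition~\ref{prop high}, this shows that
\begin{equation}\label{eq UI}
\big(V(LR)^{-1/2}S(\phi_R)\big)_{R\geq1}\quad\text{is $p$-uniformly integrable.}
\end{equation}
In particular this family is bounded in $L^p$. We take $\phi=\mathbf 1_{[0,1]}$ and $L=1$. The lower bound is~\eqref{eq lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm main}: central moments asymptotics}\label{sec main}

In this section we assume $(M_p)$, $w\in L^2$ and $\lambda(\{1\})=0$. These conditions also hold in case (a), since $\lambda$ then has a density. We treat case (b) first, then enlarge the class of test-functions in case (a).

\subsection{Test-functions of bounded variation}

Let $\phi\in\BV$. Since $V(LR)\leq LR\|w\|_{L^2}^2$, the $p$-uniform integrability of $R^{-1/2}S(\phi_R)$ follows from~\eqref{eq UI}.

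\emph{Step 1: the variance.} Let $v$ be a process with $\Sigma_v<\Id$ whose covariance $r$ satisfies $r+r''\in L^2$. By~\eqref{eq Q}, the number $\sigma_r^2=\pi^{-2}\int Q_r$ is finite. We have
\[
\iint\phi_R(x)\phi_R(y)Q_r(x-y)\dd x\dd y=R\int Q_r(z)\int\phi(x)\phi(x+z/R)\dd x\dd z .
\]
Since $Q_r\geq0$, the estimate~\eqref{eq BV} gives
\begin{equation}\label{eq sigma r}
\E\,U(v,\phi_R)^2\leq R\sigma_r^2\|\phi\|_{L^2}^2+\frac{\TV(\phi)^2}8,\qquad\frac1R\,\E\,U(v,\phi_R)^2\xrightarrow[R\to\infty]{}\sigma_r^2\|\phi\|_{L^2}^2 .
\end{equation}
Let $\sigma^2=\sup_{\rho<1}\sigma_{\rho\kappa}^2$. By~\eqref{eq sup}, the two statements in~\eqref{eq sigma r} give matching upper and lower bounds, so that $R^{-1}\E S(\phi_R)^2\to\sigma^2\|\phi\|_{L^2}^2$. Taking $\phi=\mathbf 1_{[0,1]}$, Theorem~\ref{thm order} shows that $0<\sigma^2<\infty$.

\emph{Step 2: reduction to square-integrable correlations.} Let $\eps>0$ and choose $\rho<1$ such that $\sigma_{\rho\kappa}^2>\sigma^2-\eps$. Let $\chi$ be a cut-off of the kind used in Section~\ref{subsec split}. Realize $f$ as the sum of a process $v$ with spectral measure $\rho\chi\lambda$ and an independent process. As in~\eqref{eq conv}, $r=\kappa_v$ is the convolution of $w$ with a Schwartz function, so $r,r',r''\in L^2$.

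As $\chi$ increases to $\mathbf 1_{\{|\xi|\neq1\}}$, the triple $(r,r',r'')$ converges pointwise to $\rho(\kappa,\kappa',\kappa'')$, because $\lambda(\{\pm1\})=0$. By Fatou's lemma, we can fix $\chi$ such that $\sigma_r^2>\sigma^2-\eps$ and $\Sigma_v>0$. By Lemma~\ref{lem conditional}, $U(v,\phi_R)$ is an orthogonal projection of $S(\phi_R)$. Hence
\[
\frac1R\,\|S(\phi_R)-U(v,\phi_R)\|_2^2\xrightarrow[R\to\infty]{}(\sigma^2-\sigma_r^2)\|\phi\|_{L^2}^2\leq\eps\|\phi\|_{L^2}^2 .
\]
Since $\eps$ is arbitrary, it is enough to prove that $R^{-1/2}U(v,\phi_R)\to\mathcal N(0,\sigma_r^2\|\phi\|_{L^2}^2)$.

\emph{Step 3: Gaussian limit.} This is a form of the Breuer--Major theorem, and we recall the usual argument (compare~\cite[Chapter 7]{NP}). We have $U(v,\phi_R)=\int\phi_R(x)F(\mathbf v_x)\dd x$, where $\mathbf v_x=\Sigma_v^{-1/2}(v(x),v'(x))$. The function $F$ is even, centered and square-integrable for the standard Gaussian measure. Its Hermite expansion is therefore $F=\sum_{n\geq2}F_n$.

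Let $\psi(x)\leq1$ be the operator norm of the covariance matrix between $\mathbf v_0$ and $\mathbf v_x$. Then $\psi\in L^2$ and $|\E F_n(\mathbf v_0)F_n(\mathbf v_x)|\leq\|F_n\|_2^2\,\psi(x)^n$. So the variance of the $n$-th chaotic component of $R^{-1/2}U(v,\phi_R)$ converges. It is at most $\|F_n\|_2^2\|\psi\|_{L^2}^2\|\phi\|_{L^2}^2$, which is summable in $n$.

Let $I$ be a bounded interval containing the support of $\phi$, and let $A_R$ be the operator on $L^2(RI)$ with kernel $\psi(x-y)$. For $1\leq l<n$, the squared norm of the $l$-th contraction of the $n$-th kernel is at most
\[
\frac{C_{n,\phi}}{R^2}\int_{(RI)^4}\psi(x_1-x_2)^l\psi(x_2-x_3)^{n-l}\psi(x_3-x_4)^l\psi(x_4-x_1)^{n-l}\dd x\leq\frac{C_{n,\phi}}{R^2}\Tr(A_R^4).
\]
Now $\Tr(A_R^4)\leq\|A_R\|_{\mathrm{op}}^2\|A_R\|_{\mathrm{HS}}^2$ and $\|A_R\|_{\mathrm{HS}}^2=O(R)$. Splitting $\psi$ at $|x|=b$ gives
\[
\|A_R\|_{\mathrm{op}}\leq2b+(R|I|)^{1/2}\|\psi\mathbf 1_{\{|x|>b\}}\|_{L^2}
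\]
for every $b>0$, so $\|A_R\|_{\mathrm{op}}^2=o(R)$. The contractions tend to $0$ and (G3) applies. The limit variance is given by~\eqref{eq sigma r}.

\subsection{Integrable test-functions}

\begin{lem}\label{lem Lp}
Assume that $\kappa,\kappa''\in L^2$ and let $\vartheta=\frac{p-2}{2(p-1)}$. For all $\phi\in L^1\cap L^p$,
\[
\|S(\phi)\|_p\leq C\big(\|\phi\|_{L^1}^\vartheta\|\phi\|_{L^p}^{1-\vartheta}+\|\phi\|_{L^p}\big).
\]
\end{lem}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $\phi\in\cB$. Then $\mathcal G=\|G(\phi)\|_p$ is finite. Note that $\vartheta+(1-\vartheta)/p=1/2$. By Propositions~\ref{prop low} and~\ref{prop high},
\begin{equation}\label{eq boot}
\|S(\phi)\|_p+\|S(|\phi|)\|_p\leq C(\|\phi\|_{L^2}+\mathcal G),\qquad\text{and}\qquad\|\phi\|_{L^2}\leq\|\phi\|_{L^1}^\vartheta\|\phi\|_{L^p}^{1-\vartheta}.
\end{equation}
Let $Y_j=\langle\nu,|\phi|\mathbf 1_{I_j}\rangle$. By H\"older's inequality, $Y_j^p\leq\int_{I_j}|\phi(x)|^p\,\nu([x-1,x+1])^{p-1}\dd\nu(x)$. The measure $B\mapsto\E\int_B\nu([x-1,x+1])^{p-1}\dd\nu(x)$ is translation invariant, and it is locally finite by $(M_p)$. So it is a multiple of the Lebesgue measure, and $\sum_j\E Y_j^p\leq C\|\phi\|_{L^p}^p$.

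We have $G(\phi)\leq(\sum Y_j)^\vartheta(\sum Y_j^p)^{(1-\vartheta)/p}$. By H\"older's inequality and~\eqref{eq boot},
\[
\mathcal G\leq C\|\langle\nu,|\phi|\rangle\|_p^\vartheta\,\|\phi\|_{L^p}^{1-\vartheta}\leq C\big(\|\phi\|_{L^1}+\|\phi\|_{L^p}+\mathcal G\big)^\vartheta\|\phi\|_{L^p}^{1-\vartheta}.
\]
Distinguishing according to which term in the parenthesis is largest, we get $\mathcal G\leq C(\|\phi\|_{L^1}^\vartheta\|\phi\|_{L^p}^{1-\vartheta}+\|\phi\|_{L^p})$. We conclude by~\eqref{eq boot}.
\end{proof}

\subsection{Conclusion of the proof and invariance principle}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We proved the uniform integrability and the Gaussian limit for $\phi\in\BV$. In case (a), Lemma~\ref{lem Lp} gives
\[
\sup_{R\geq1}R^{-1/2}\|S(\phi_R)\|_p\leq C(\|\phi\|_{L^1}+\|\phi\|_{L^p}).
\]
Since $\BV$ is dense in $L^1\cap L^p$, both properties extend to this space.

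By linearity, the vector $(R^{-1/2}S((\phi_i)_R))_{1\leq i\leq p}$ converges in distribution to a centered Gaussian vector with covariances $\sigma^2\int\phi_i\phi_j$. Products of at most $p$ of its coordinates are uniformly integrable, so their expectations converge. Wick's formula gives~\eqref{eq wick}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor donsker}]
Let $B_R$ be the process in the statement. Its finite-dimensional distributions converge by Theorem~\ref{thm main}. Let $\widetilde B_R$ be its linear interpolation at the points $j/R$. By Theorem~\ref{thm order} and stationarity, $\E|\widetilde B_R(t)-\widetilde B_R(t')|^p\leq C|t-t'|^{p/2}$. Since $p>2$, the family $(\widetilde B_R)$ is tight by Kolmogorov's criterion. Finally, $\sup|B_R-\widetilde B_R|\leq CR^{-1/2}\max_{0\leq j\leq R}\nu([j,j+1])$, whose $L^p$-norm is $O(R^{1/p-1/2})$. The sufficient condition on $\lambda$ follows from Theorem~\ref{thm threshold}, since $s_p\to1$ as $p\to2$.
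\end{proof}

\section{Proof of Theorem~\ref{thm long}: long-range dependence}\label{sec long}

We first show that the second chaotic component $X_R$ dominates, as was proved for the $L^2$-norm in~\cite{ABF}. Then we compute its cumulants.

The functions $\kappa'$ and $\kappa''$ are uniformly continuous and $\kappa\to0$, so they also tend to $0$. Given $\eps>0$, Lemma~\ref{lem two point} provides $b$ such that $Q_{\rho\kappa}\leq(\frac12+\eps)w^2$ outside $[-b,b]$, for all $\rho<1$. By~\eqref{eq BV}, \eqref{eq sup} and the positivity of $Q_{\rho\kappa}$, we have $\int_{-b}^bQ_{\rho\kappa}\leq\pi^2(\Var(N_{b+1})+1)$. Using~\eqref{eq BV} and~\eqref{eq sup} again, for $R\geq1$,
\[
\Var(N_R)\leq C_\eps R+\pi^{-2}\big(\tfrac12+\eps\big)V(R).
\]
Here $V(R)/R\to\infty$. By~\eqref{eq lower} and orthogonality, $V(R)^{-1/2}(N_R-R/\pi-X_R)\to0$ in $L^2$. This family is $p$-uniformly integrable, by Theorem~\ref{thm order} and hypercontractivity, so it tends to $0$ in $L^p$. Hence, for $2\leq n\leq p$, the $n$-th cumulants of $N_R$ and $X_R$ differ by $o(V(R)^{n/2})$.

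Let $e_x$ denote $f(x)$, seen as a vector in the Gaussian space of $f$. We identify $a\otimes b$ with the operator $\langle b,\cdot\rangle a$, and set
\[
T=\int_0^R(e_x'\otimes e_x'-e_x\otimes e_x)\dd x,\qquad B=e_R'\otimes e_R-e_0'\otimes e_0 .
\]
Then $X_R=\frac1{2\pi}\sum_it_i(\xi_i^2-1)$, where the $t_i$ are the eigenvalues of $T$ and the $\xi_i$ are independent standard Gaussian variables. So the $n$-th cumulant of $X_R$ is $\frac{(n-1)!}{2\pi^n}\Tr(T^n)$. We have $\|T\|_{\mathrm{HS}}^2\leq V(R)+2$ by~\eqref{eq lower}, and $\|B\|_{\mathrm{HS}}\leq2$. Thus
\[
\Tr(T^n)=\Tr\big((T-B)^n\big)+O\big(V(R)^{(n-1)/2}\big).
\]
If $\lambda$ has compact support, an integration by parts gives $T-B=-\int_0^R(e_x+e_x'')\otimes e_x\dd x$. Since $\langle e_x,e_y+e_y''\rangle=w(x-y)$,
\[
\Tr\big((T-B)^n\big)=(-1)^n\int_{[0,R]^n}w(x_1-x_2)\cdots w(x_n-x_1)\dd x .
\]
This identity does not use the normalization of $\lambda$. In general, we apply it to the restriction of $\lambda$ to $[-A,A]$ and let $A\to\infty$. The operators converge in Hilbert--Schmidt norm and the functions $w$ converge uniformly, so the identity still holds. This proves Theorem~\ref{thm long}.\qed

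\section{Proof of Theorem~\ref{thm threshold}: finiteness of the moments}\label{sec threshold}

We prove the first point of the theorem. If $f$ has many zeros, we find an interval in which they are spread out. In several separated parts of this interval, $f$ then has many zeros at which $f'$ is small, and we show that this is unlikely.

\subsection{Preliminaries}

If $\lambda$ has finite support, then $f$ is a non-zero solution of a fixed linear differential equation with constant coefficients, and $N_1$ is bounded. So we assume that the support of $\lambda$ is infinite.

Decreasing $s$ slightly, we may assume that $s>s_p$ is not an integer and that the following holds, by the theorems of Kolmogorov and Fernique. With $d=\lceil s\rceil\geq2$, the process $f$ is $\cC^{d-1}$, and the $(s-d+1)$-H\"older constant $B$ of $f^{(d-1)}$ on $[0,1]$ has moments of all orders. By Rolle's theorem, on any interval $I\subset[0,1]$ that contains $d$ zeros,
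\begin{equation}\label{eq rolle}
|f|\leq B|I|^s\qquad\text{and}\qquad|f'|\leq B|I|^{s-1}.
\end{equation}

Let $b(m)=sm-m(m-1)/2-1$, so that $b(2)>0$. Let $k\geq2$ be the largest integer with $b(k)\geq0$. Then $b(k+1)=b(k)-(k-s)<0$. Hence $k>s$, and $t=b(k)/(k-s)$ lies in $[0,1)$. We have
\begin{equation}\label{eq convex}
(1-t)b(k)+t\,b(k+1)=0,\qquad p':=s(k+t)=\frac{s(k^2+k-2)}{2(k-s)}>p .
\end{equation}
The last inequality is equivalent to $s>2kp/(2p+k^2+k-2)$.

Write $f$ as the sum of $f_0$ and an independent process, where the spectral measure of $f_0$ is the restriction of $\lambda$ to a bounded symmetric interval and has at least $k+1$ points in its support. Then $(f_0^{(i)}(0)/i!)_{0\leq i\leq k}$ is non-degenerate. Let $m\leq k+1$ and let $x_1,\dots,x_m$ be distinct. As these points tend to $0$, the successive divided differences of $f_0$ converge in $L^2$ to $(f_0^{(i)}(0)/i!)_{i<m}$. The values $(f_0(x_i))$ are obtained from them by a linear map of determinant $\prod_{i<j}(x_j-x_i)$. So, if the points are close enough to $0$,
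\begin{equation}\label{eq density}
(f(x_1),\dots,f(x_m))\quad\text{has a density bounded by}\quad C\prod_{i<j}|x_i-x_j|^{-1}.
\end{equation}
We will not use the normalization of $\kappa''(0)$. After rescaling the variable, we may therefore assume that~\eqref{eq density} holds on $[0,1]$.

\subsection{Tail estimate}

Fix $\eps\in(0,1)$ and let $n$ be large. Constants may depend on $\eps$ but not on $n$. Dyadic intervals are subsets of $[0,1)$, closed on the left and open on the right. Let $A=(p'+1)/(s-1)$, and let $\ell_*$ be the largest power of $2$ such that $\ell_*\leq n^{-A}$.

Let $\Omega_n$ be the event that $B\leq n^\eps$ and that no dyadic interval of length $\ell_*$ contains $d$ zeros. Applying~\eqref{eq rolle} at the left endpoints of these intervals,
\begin{equation}\label{eq bad}
\P(\Omega_n^c)\leq\P(B>n^\eps)+C\ell_*^{-1}n^\eps\ell_*^s\leq Cn^{-p'} .
\end{equation}

\emph{Step 1: spreading the zeros.} Suppose that $\Omega_n$ holds and that $\nu([0,1))\geq n$. Let $\eta=\eps/A$, and fix a power of two $M$ such that $M^\eta\geq4(k+1)$. Let $J$ maximize $\nu(J)|J|^{-\eta}$ among the dyadic intervals of length at least $\ell_*$, and let $\ell=|J|$. Then $\nu(J)\geq n\ell_*^\eta\geq cn^{1-\eps}$. This exceeds $Md$ for large $n$, so $\ell\geq M\ell_*$.

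Cut $J$ into $M$ equal parts. By maximality, each part contains at most $M^{-\eta}\nu(J)$ zeros. The parts with fewer than $\nu(J)/(2M)$ zeros contain at most half of the zeros of $J$. Hence at least $M^\eta/2\geq2(k+1)$ parts contain $n'$ zeros or more, where $n'=cn^{1-\eps}/(2M)$. Keeping every other one, we get such parts $J_1,\dots,J_{k+1}$ at mutual distances at least $\ell/M$.

In each $J_i$, form at least $n'/(2d)$ disjoint groups of $d$ consecutive zeros. At least $n'/(4d)$ of them have diameter at most $4d\ell/n'$. Let $\tau=2n^\eps(4d\ell/n')^{s-1}$, and let $\mathcal Z_i$ be the number of zeros in $J_i$ at which $|f'|<\tau$. By~\eqref{eq rolle},
\begin{equation}\label{eq event}
\mathcal Z_i\geq n'/(4d)\qquad\text{for all }1\leq i\leq k+1 .
\end{equation}

\emph{Step 2: probability of one configuration.} Now fix deterministic intervals $J,J_1,\dots,J_{k+1}$ of this form. If $x$ is counted in $\mathcal Z_i$, then $|f|<u$ on $[x,x+u/\tau)$ for all small $u>0$. Hence
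\[
\mathcal Z_i\leq\liminf_{u\to0}\ \frac\tau u\,\big|\{x\in J_i:|f(x)|<u\}\big| .
\]
By Fatou's lemma and~\eqref{eq density}, $\E[\mathcal Z_1\cdots\mathcal Z_m]\leq C(\tau\ell)^m\ell^{-m(m-1)/2}$ for $m\leq k+1$. By Markov's inequality, the probability of~\eqref{eq event} is at most
\[
C\Big(\frac{\tau\ell}{n'}\Big)^m\ell^{-m(m-1)/2}\leq C\,\ell^{1+b(m)}\,n^{-sm+\eps'},\qquad\text{where}\quad\eps'=(k+1)(s+1)\eps .
\]
We take the geometric mean of these bounds for $m=k$ and $m=k+1$, with weights $1-t$ and $t$. By~\eqref{eq convex}, the probability of~\eqref{eq event} is at most $C\ell\,n^{-p'+\eps'}$.

\emph{Step 3: union bound.} There are $O(\log n)$ values of $\ell$. For each of them, there are $1/\ell$ intervals $J$ and $O(1)$ choices of the $J_i$. Together with~\eqref{eq bad}, this gives $\P(N_1\geq n)\leq Cn^{-p'+\eps'}\log n$. Choosing $\eps$ such that $p'-\eps'>p$, we obtain $(M_p)$.\qed

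\appendix

\section{Examples of processes with an infinite moment}\label{sec examples}

We prove the second point of Theorem~\ref{thm threshold}. Let $1\leq s<s_p$. Choose an integer $k\geq2$ and a real $t$ such that $s<t<2kp/(2p+k^2+k-2)$. Then $t<k$, and
\[
\gamma=p\Big(\frac kt-1\Big)-\frac{k(k+1)}2+1>0 .
\]
Let $\kappa_0$ be a smooth compactly supported correlation function that is positive on $[-1,1]$. Let $(g_j,\tilde g_j)_{j\geq0}$ be independent stationary centered Gaussian processes with correlation $\kappa_0$. We will choose $\ell_0=1,\ell_1,\ell_2,\dots$ inductively, with $1/\ell_j$ an integer and $\ell_{j+1}\leq\ell_j/2$. Set $\omega_j=\ell_j^{-k/t}$ and
\[
f=\sum_{j\geq0}\ell_j^kf_j,\qquad f_j(x)=g_j(x)\cos(\omega_jx)+\tilde g_j(x)\sin(\omega_jx).
\]
This process is stationary. Its covariance $\kappa_0(x)\sum\ell_j^{2k}\cos(\omega_jx)$ has compact support, and $\int|\xi|^{2s}\dd\lambda\leq C\sum\ell_j^{2k(1-s/t)}<\infty$. It can be normalized by linear changes of scale, which do not affect $(M_p)$.

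Suppose that $\ell_0,\dots,\ell_{j-1}$ are chosen. Let $F=\sum_{i<j}\ell_i^kf_i$ and write $\ell=\ell_j$. The constants below may depend on the law of $F$, but not on $\ell_j,\ell_{j+1},\dots$. Consider three independent events.
\begin{enumerate}
\item We have $|F^{(i)}(0)|\leq\ell^{k-i}$ for all $i<k$, and $\sup_{[0,1]}|F^{(k)}|\leq C_1$. By the Khatri--\v Sid\'ak inequality~\cite{Sid}, a symmetric slab and a symmetric convex set are positively correlated under a centered Gaussian measure. So, for $C_1$ large, this event has probability at least $c\,\ell^{k(k+1)/2}$. By Taylor's formula, it implies that $|F|\leq(k+C_1)\ell^k$ on $[0,\ell]$.
\item We have $\sup_{[0,1]}|\sum_{i>j}\ell_i^kf_i|\leq C_2\ell^k$. For $C_2$ large, this event has probability at least $1/2$, by Markov's inequality and the bound $|f_i|\leq|g_i|+|\tilde g_i|$.
\item We have $g_j>k+C_1+C_2$ on $[0,1]$. This event has a fixed positive probability, because $g_j-g_j(0)\kappa_0$ is independent of $g_j(0)$ and $\kappa_0>0$ on $[0,1]$.
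\end{enumerate}
On their intersection, $f$ has the sign of $(-1)^i$ at each point $i\pi/\omega_j$ of $[0,\ell]$. For small $\ell$, it then has at least $c\,\ell^{1-k/t}$ zeros in $(0,\ell)$. By stationarity and the superadditivity of $x\mapsto x^p$,
\[
\E N_1^p\geq\ell^{-1}\,\E\big[\nu((0,\ell))^p\big]\geq c\,\ell^{-1+k(k+1)/2+p(1-k/t)}=c\,\ell^{-\gamma}.
\]
We choose $\ell_j$ so small that the right-hand side is at least $j$. This bound holds whatever the later choices are, so $\E N_1^p=\infty$.\qed

\end{document}
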